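\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{tikz}

\newcommand{\T}{\mathcal T}
\newcommand{\hT}{\widehat{\mathcal T}}
\newcommand{\A}{\mathcal A}
\newcommand{\Z}{\mathbb Z}
\newcommand{\br}[1]{\langle #1\rangle}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{definition}[lemma]{Definition}

\begin{document}

\title[Determinants and matchings for punctured discs]{Determinants and
matchings for punctured discs}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of Baur and Marsh that the matching
numbers of a triangulated punctured disc form a frieze pattern of type $D_N$.
The triangulation determines a sequence of vectors in $\Z^2$, periodic up to a
shear, from which every matching number can be read off. The frieze relations
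are then two identities between $2\times 2$ determinants. We also deduce the
interpretation of these numbers as specialisations of cluster variables, for an
arbitrary seed.
\end{abstract}

\maketitle

%
\section{Introduction}
\label{sec:introduction}
%

Conway and Coxeter~\cite{cc73} classified frieze patterns of positive integers
by triangulations of polygons. Broline, Crowe and Isaacs~\cite{bci74} showed
that each entry of such a pattern counts matchings between vertices and
triangles, and a second description by matchings is due to Carroll and Price
(see~\cite{propp}).

Baur and Marsh~\cite{bm07,bm09} found an analogue in type $D_N$, with the
polygon replaced by a punctured disc. Their proof in~\cite{bm07} uses both
descriptions for polygons, a Ptolemy relation coming from Kuo's condensation
lemma~\cite{kuo04}, and a procedure for completing part of a triangulation. The
relations involving the puncture are then established in fourteen cases. The
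proof given here needs none of this. We compute all the matching numbers by
attaching one triangle at a time, and the relations follow from the resulting
formulas.

To state the results, let $S_{\odot}$ be a disc with a puncture $0$ and with
$N\geq 3$ boundary vertices $1,\dots,N$, numbered clockwise and taken modulo
$N$. Its arcs are the \emph{central arcs} $D_{i0}$ and the arcs $D_{ij}$,
$j\neq i+1$, which run clockwise from $i$ to $j$. In particular $D_{ii}$ is a
loop around the puncture. A \emph{frieze pattern of type $D_N$} is a family of
positive integers $m_{ij}$, $m_{i0}$ indexed by the arcs which, with
$m_{i,i+1}=1$, satisfies the \emph{frieze relations}
\begin{align}
m_{ij}\,m_{i+1,j+1} &= m_{i+1,j}\,m_{i,j+1}+1
   \qquad (j\neq i-1,i,i+1), \label{eqn:r1}\\
m_{i,i-1}\,m_{i+1,i} &= m_{i+1,i-1}\,m_{ii}\,m_{i0}+1, \label{eqn:r2}\\
m_{ii}\,m_{i+1,0} &= m_{i+1,i}+1, \label{eqn:r3}\\
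m_{i0}\,m_{i+1,i+1} &= m_{i+1,i}+1. \label{eqn:r4}
\end{align}
Relation~\eqref{eqn:r2} takes the place of~\eqref{eqn:r1} when $j=i-1$. The
family is displayed as an array whose two bottom rows consist of the $m_{ii}$
and the $m_{i0}$. The matching numbers of a triangulation are recalled in
Definition~\ref{def:numbers}.

\medskip
\noindent {\bf Theorem A} (Baur--Marsh).
\emph{The matching numbers of any triangulation of $S_{\odot}$ form a frieze
pattern of type $D_N$.}
\medskip

If the triangulation has $d$ central arcs, we shall define vectors
$v_k=(q_k,p_k)$, $k\in\Z$, with $v_{k+N}=v_k+(0,dq_k)$, and show that
$$
m_{ij}=\det(v_i,v_j)\quad (0<j-i<N),\qquad m_{i0}=q_i,\qquad m_{ii}=dq_i .
$$

The second result concerns the cluster algebra of type $D_N$ with trivial
coefficients, whose cluster variables are also indexed by the arcs. It was
proved in~\cite{bm07} for seeds whose quiver is an orientation of the Dynkin
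diagram, and for all seeds by Thomas in the appendix to~\cite{bm09}.

\medskip
\noindent {\bf Theorem B} (Baur--Marsh, Thomas).
\emph{When the variables of any one cluster are set equal to $1$, the cluster
variables specialise to the matching numbers of the corresponding tagged
triangulation.}
\medskip

The devices we use are not new. Induction on ears goes back
to~\cite{cc73,bci74}. Writing frieze entries as determinants of vectors
generated by Farey addition is the point of view of Morier-Genoud, Ovsienko and
Tabachnikov~\cite{mot15}. The closest earlier work is that of
Tschabold~\cite[Theorem 4.21]{tschabold15}, extended by Baur, Parsons and
Tschabold~\cite[Theorem 5.6]{bpt16}. They show, by attaching ears, that
matchings of consecutive vertices in the universal cover form an infinite
frieze. Our Lemma~\ref{lem:interval} is a determinantal form of Tschabold's
theorem, and our shear reflects the arithmetic progressions found in that paper.
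Those theorems give~\eqref{eqn:r1}, but do not treat the matchings which define
the two bottom rows. Fontaine and Plamondon~\cite{fp16} classify all frieze
patterns of type $D_N$ by reducing to the triangles at the puncture, and
Sprung~\cite{sprung26} shows that the two bottom rows have a constant ratio at
each vertex. Both work from the exchange relations, not from matchings.

The simplification comes from two observations. The matchings in the two bottom
rows obey the same recursion as the coordinate $q_k$, wherever the central arcs
lie (Lemma~\ref{lem:bottom}). And one application of the shear then gives all
three relations at the puncture.

Section~\ref{sec:notation} recalls the matching numbers. In
Section~\ref{sec:cover} we pass to the universal cover and define the vectors.
Theorem~A is proved in Section~\ref{sec:construction}, without quoting any
result on friezes or matchings, and Theorem~B is deduced in
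Section~\ref{sec:cluster}. Section~\ref{sec:example} contains an example.

%
\section{Notations and definitions}
\label{sec:notation}
%

Fix a triangulation $\T$ of $S_{\odot}$, that is, a maximal set of pairwise
non-crossing arcs. It cuts the disc into triangles. Let $d\geq 1$ be the number
of its central arcs. If $d=1$, the triangle at the puncture is self-folded.

\begin{definition}
Let $X$ be a surface subdivided into regions, and let $I$ be a finite set of
its vertices. A \emph{matching of $I$ in $X$} selects a corner of a region at
each vertex of $I$, with no region used twice. We write $M_X(I)$ for the number
of matchings. In particular $M_X(\emptyset)=1$.
\end{definition}

For $j\neq i,i+1$, let $S_{ij}$ be the unpunctured disc cut off by $D_{ij}$,
where $D_{ij}$ is drawn so as to cross $\T$ minimally. The arcs of $\T$ divide
$S_{ij}$ into regions. Two pieces of one triangle count as different regions.

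Cutting $S_{\odot}$ along all the central arcs of $\T$ gives $d$ triangulated
polygons. Let $P(i)$ be the one containing the boundary segment from $i$ to
$i+1$. We regard the initial point of that segment as the vertex $i$ of $P(i)$.

\begin{definition}[{\cite[Definition 2.15]{bm07}}] \label{def:numbers}
The \emph{matching numbers} of $\T$ are $m_{i,i+1}=1$ and the following.
\begin{itemize}
\item[(i)] For $j\neq i,i+1$, $m_{ij}$ is the number of matchings of
$\{i+1,\dots,j-1\}$ in $S_{ij}$.
\item[(ii)] $m_{i0}$ is the number of matchings in $P(i)$ of all the vertices
of $P(i)$ except $i$ and $0$.
\item[(iii)] $m_{ii}$ is the number of matchings of
$\{0,1,\dots,N\}\setminus\{i\}$ in $S_{\odot}$.
\end{itemize}
\end{definition}

\begin{remark}
Selecting corners differs from selecting triangles only in (iii) with $d=1$,
where the triangle just outside the loop has two corners at the same vertex.
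Baur and Marsh also count these separately; see Case (III) in the proof
of~\cite[Lemma 4.5]{bm07}. This is necessary: for $N=3$ and
$\T=\{D_{10},D_{11},D_{13}\}$, relation~\eqref{eqn:r3} requires $m_{33}=2$, and
the two matchings differ only in such a corner.
\end{remark}

%
\section{The unpunctured cover}
\label{sec:cover}
%

Let $H$ be the part of the hyperbolic upper half-plane lying on or above the
geodesics from $k$ to $k+1$, $k\in\Z$. We identify $S_{\odot}$ with the quotient
of $H$ by $z\mapsto z+N$, so that the integers lie over the boundary vertices
and $\infty$ lies over the puncture. Drawing all arcs as geodesics makes their
crossings minimal, and $\T$ lifts to an $N$-periodic triangulation $\hT$ of $H$.

The central arcs of $\T$ lift to vertical rays, based at integers
$\cdots<s_0<s_1<\cdots$ with $s_{r+d}=s_r+N$. These rays cut $H$ into
triangulated polygons $P_r$, with vertices $s_r,s_r+1,\dots,s_{r+1},\infty$.
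The polygon $P_r$ is a copy of $P(i)$ for $s_r\leq i<s_{r+1}$. No diagonal in
its triangulation ends at $\infty$, so it contains the triangle $C_r$ with
vertices $s_r,s_{r+1},\infty$.

The triangles of a triangulated polygon form a tree under adjacency. Hence
$P_r$ can be built from $C_r$ by repeatedly \emph{attaching an ear}: a triangle
with vertices $a<b<c$ is glued along its side $ac$, where $a,c$ are consecutive
among the integer vertices already present and the \emph{tip} $b$ is new. Each
integer other than the $s_r$ is the tip of exactly one ear. Projecting
$P_0,\dots,P_{d-1}$, we see that $S_{\odot}$ is built in the same way from the
\emph{wheel} formed by the $d$ triangles at the puncture. In the disc, $a$ and
$c$ may coincide.

\begin{definition}
Define $v_k=(q_k,p_k)\in\Z^2$, for $k\in\Z$, by
$$
v_{s_r}=(1,r),\qquad v_b=v_a+v_c\quad\text{for each ear } a<b<c .
$$
Put $\br{k,l}=\det(v_k,v_l)=q_kp_l-p_kq_l$.
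\end{definition}

Clearly $q_k>0$. We have $\br{s_r,s_{r+1}}=1$, and
$\br{a,b}=\br{b,c}=\br{a,c}$ for each ear. Therefore
\begin{equation} \label{eqn:edge}
\br{k,l}=1\quad\text{whenever $k<l$ are the ends of a side of a triangle of }\hT .
\end{equation}
In particular $\br{k,k+1}=1$. The linear map $(q,p)\mapsto(q,p+dq)$ sends
$v_{s_r}$ to $v_{s_r+N}$ for every $r$. Since $\hT$ is periodic and the rule for
ears is linear, it sends every $v_k$ to $v_{k+N}$. Thus
\begin{equation} \label{eqn:shear}
q_{k+N}=q_k,\qquad \br{k,l+N}=\br{k,l}+d\,q_kq_l .
\end{equation}

All our counting rests on the following lemma.

\begin{lemma} \label{lem:count}
{\rm (a)} Let $\Delta_1,\dots,\Delta_n$ be distinct triangles, and suppose that
the vertex $k_u$ $(1\leq u<n)$ has just two corners, one in $\Delta_u$ and one in
$\Delta_{u+1}$. Then $\{k_1,\dots,k_{n-1}\}$ has exactly $n$ matchings.

{\rm (b)} Let $X'$ be obtained from $X$ by attaching an ear with tip $b$ along a
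side with ends $a,c$. For any set $I$ of vertices of $X$,
\begin{align}
M_{X'}(I\cup\{b\})&=M_X(I), \label{eqn:ear1}\\
M_{X'}(I)&=M_X(I)+M_X(I\setminus\{a\})+M_X(I\setminus\{c\}), \label{eqn:ear2}
\end{align}
where the term $M_X(I\setminus\{x\})$ is omitted if $x\notin I$.
\end{lemma}

\begin{proof}
(a) One triangle $\Delta_w$ is unused. Each choice of $w$ gives exactly one
matching: $k_u$ takes $\Delta_u$ if $u<w$, and $\Delta_{u+1}$ otherwise.

(b) If $b$ is to be matched, it must take the ear. If not, the ear is unused, or
is taken at its corner $a$, or is taken at its corner $c$.
\end{proof}

\begin{lemma} \label{lem:interval}
For all integers $i<j$, we have $M_H(\{i+1,\dots,j-1\})=\br{i,j}>0$.
\end{lemma}

\begin{proof}
Take finitely many consecutive polygons $P_r$ whose union contains $i$ and $j$.
This union contains every triangle at $i+1,\dots,j-1$. Build it from its
triangles $C_r$ by attaching ears. For integer vertices $k<l$ of an intermediate
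stage $X$, let $\mu_X(k,l)$ be the number of matchings in $X$ of the vertices of
$X$ strictly between $k$ and $l$, and put $\mu_X(k,k)=0$. We show that
$\mu_X(k,l)=\br{k,l}>0$ for $k<l$ at every stage.

Initially, Lemma~\ref{lem:count}(a) gives $\mu_X(s_r,s_t)=t-r=\br{s_r,s_t}$.
Now attach an ear $a<b<c$ to obtain $X'$. If $k,l\neq b$, then
$\mu_{X'}(k,l)=\mu_X(k,l)$. Indeed, either $k<b<l$ and~\eqref{eqn:ear1} applies,
or no vertex of the ear lies strictly between $k$ and $l$. For $k\leq a$ and
$l\geq c$, equation~\eqref{eqn:ear2} gives
$$
\mu_{X'}(k,b)=\mu_X(k,c)+\mu_X(k,a),\qquad
\mu_{X'}(b,l)=\mu_X(a,l)+\mu_X(c,l).
$$
These numbers are positive, and they equal $\br{k,b}$ and $\br{b,l}$ because
$v_b=v_a+v_c$.
\end{proof}

%
\section{Construction of frieze patterns of type $D_N$}
\label{sec:construction}
%

In this section $i$ and $j$ are positive integers, reduced modulo $N$ to
$\{1,\dots,N\}$ when they index a matching number. We begin with the two bottom
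rows.

\begin{lemma} \label{lem:bottom}
We have $m_{i0}=q_i$ and $m_{ii}=dq_i$.
\end{lemma}

\begin{proof}
Build $P_r$ from $C_r$, or $S_{\odot}$ from the wheel, by attaching ears. At a
stage $X$, let $U$ be the set of vertices of $X$, where we leave out $\infty$ in
the first case but keep the puncture in the second. For $k\in U$ other than the
puncture, put $f_X(k)=M_X(U\setminus\{k\})$. At the final stage these are the
numbers $m_{k0}$ (for $s_r\leq k<s_{r+1}$) and $m_{kk}$ respectively.

The set $U$ has one more element than $X$ has triangles, at the start and hence
throughout. So $M_X(U)=0$, and on attaching an ear
equations~\eqref{eqn:ear1} and~\eqref{eqn:ear2} give
$$
f_{X'}(k)=f_X(k)\quad(k\neq b),\qquad f_{X'}(b)=M_{X'}(U)=f_X(a)+f_X(c).
$$
This is the recursion which defines $q$ from the initial values $q_{s_r}=1$. It
remains to find the initial values of $f$. On $C_r$ they are $1$. On the wheel
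they are $d$: the $d-1$ boundary vertices other than $k$ have $d$ matchings by
Lemma~\ref{lem:count}(a), and the puncture takes the remaining triangle.
\end{proof}

\begin{lemma} \label{lem:upper}
If $0<j-i<N$, then $m_{ij}=\br{i,j}>0$.
\end{lemma}

\begin{proof}
For $j=i+1$ both sides are $1$. Otherwise $S_{ij}$ lifts homeomorphically to the
ideal polygon in $H$ with vertices $i,i+1,\dots,j$. This polygon is convex, so it
meets each triangle of $\hT$ in at most one region. It also contains every corner
of $\hT$ at $i+1,\dots,j-1$. The matchings of these vertices in $S_{ij}$ are
therefore the same as their matchings in $H$, and Lemma~\ref{lem:interval}
applies.
\end{proof}

\begin{proof}[Proof of Theorem A]
The matching numbers are positive by Lemmas~\ref{lem:bottom}
and~\ref{lem:upper}. Since $\br{i,i+1}=\br{j,j+1}=1$, the Pl\"ucker identity for
$v_i,v_{i+1},v_j,v_{j+1}$ reads
$$
\br{i,j}\br{i+1,j+1}=\br{i+1,j}\br{i,j+1}+1 .
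$$
For $2\leq j-i\leq N-2$ this is~\eqref{eqn:r1}. For $j=i+N-1$ it
is~\eqref{eqn:r2}, because~\eqref{eqn:shear} gives
$\br{i,i+N}=dq_i^2=m_{ii}m_{i0}$. Finally, by~\eqref{eqn:shear} again,
$$
m_{i+1,i}=\br{i+1,i+N}=\br{i+1,i}+dq_iq_{i+1}=dq_iq_{i+1}-1,
$$
which is both~\eqref{eqn:r3} and~\eqref{eqn:r4}.
\end{proof}

%
\section{Cluster algebras and frieze patterns of type $D_N$}
\label{sec:cluster}
%

Let $\A$ be the cluster algebra of type $D_N$ with trivial coefficients (with
$D_3=A_3$). As in~\cite{bm07}, we record the notched central arc at $i$ as the
loop $D_{ii}$. Let $\iota$ be the involution on arcs which exchanges $D_{i0}$
and $D_{ii}$ for every $i$ and fixes the other arcs. We use three standard facts.
\begin{itemize}
\item[(i)] The cluster variables $x_D$ of $\A$ are indexed by the arcs $D$. The
clusters are indexed by the tagged triangulations, which are the sets $\T$ and
$\iota\T$ for $\T$ a triangulation~\cite[Theorem 7.11]{fst08}.
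\item[(ii)] Relations~\eqref{eqn:r1}--\eqref{eqn:r4}, with $x$ in place of $m$
and $x_{i,i+1}=1$, are among the exchange relations of $\A$;
see~\cite[\S 5]{schiffler08} or the list in~\cite[Theorem 3.1]{fp16}.
\item[(iii)] Each cluster variable is a Laurent polynomial, with integer
coefficients, in the variables of any given cluster~\cite[Theorem 3.1]{fz02}.
\end{itemize}

Write $m_D$ for the matching number of $\T$ at the arc $D$. The matching numbers
of the tagged triangulation $\iota\T$ are, by definition, the numbers
$m_{\iota D}$~\cite[Definition 5.7]{bm07}. (If $d=1$ then $\iota\T=\T$ and
$m_{\iota D}=m_D$.) Theorem~B is thus the following statement, which follows from
Theorem~A by the usual knitting argument.

\begin{theorem}
Setting the cluster of $\T$ equal to $1$ specialises each $x_D$ to $m_D$. Setting
the cluster of $\iota\T$ equal to $1$ specialises each $x_D$ to $m_{\iota D}$.
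\end{theorem}

\begin{proof}
The set $\T_i=\{D_{i,i+2},\dots,D_{i,i-1},D_{ii},D_{i0}\}$ is a triangulation.
Since the $m_D$ are non-zero, (iii) provides a ring homomorphism
$\varphi\colon\A\to\mathbb Q$ with $\varphi(x_D)=m_D$ for $D\in\T_1$.
Relation~\eqref{eqn:r1} for $j=i+2,\dots,i-2$, followed
by~\eqref{eqn:r2}, \eqref{eqn:r3} and~\eqref{eqn:r4}, determines the values on
$\T_{i+1}$ one at a time from non-zero values on $\T_i$. Both $\varphi(x_D)$ and
$m_D$ satisfy these relations, by (ii) and Theorem~A. Every arc lies in some
$\T_i$, so by induction $\varphi(x_D)=m_D$ for all $D$.

Next, $m_D=1$ for $D\in\T$. For a central arc this holds because $q_{s_r}=1$. If
the loop $D_{ii}$ is in $\T$, then $D_{i0}$ is the only central arc of $\T$ and
$m_{ii}=dq_i=1$. For the other arcs it follows from~\eqref{eqn:edge}. Hence
$\varphi$ sends the cluster of $\T$ to $1$, and by (iii) it is the required
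specialisation.

The frieze relations are invariant under $\iota$, so the same argument applied to
the numbers $m_{\iota D}$ proves the second statement.
\end{proof}

%
\section{An Example}
\label{sec:example}
%

We revisit the triangulation of the punctured octagon in~\cite[\S 7]{bm07},
$$
\T=\{D_{30},D_{40},D_{50},D_{60},D_{63},D_{73},D_{72},D_{82}\},
$$
for which $d=4$. Figure~\ref{fig:example} shows one period of $\hT$, with
$s_0=3$. Starting from $v_6=(1,3)$ and $v_{11}=(1,4)$, the four ears give in turn
$v_7$, $v_{10}$, $v_8$ and $v_9$. Undoing the shear on $v_9$ and $v_{10}$ gives
$v_1=(8,-3)$ and $v_2=(3,-1)$.

\begin{figure}[htp]
\begin{center}
\begin{tikzpicture}[scale=1.15]
\foreach \k in {3,...,10} {\draw[thick] (\k,0) arc (180:0:0.5);}
\draw (6,0) arc (180:0:2.5);
\draw (7,0) arc (180:0:2);
\draw (7,0) arc (180:0:1.5);
\draw (8,0) arc (180:0:1);
\foreach \s in {3,4,5,6,11} {\draw (\s,0) -- (\s,3);}
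\foreach \k/\q/\p in {3/1/0,4/1/1,5/1/2,6/1/3,7/2/7,8/5/18,9/8/29,10/3/11,11/1/4}
 {\fill (\k,0) circle (1.3pt);
  \node at (\k,-0.25) {\small $\k$};
  \node at (\k,-0.6) {\scriptsize $(\q,\p)$};}
\end{tikzpicture}
\end{center}
\caption{One period of $\hT$, with the vectors $v_k$.}
\label{fig:example}
\end{figure}

The three entries counted by hand in~\cite{bm07} are
$$
m_{27}=\br{2,7}=21+2=23,\qquad m_{52}=\br{5,10}=11-6=5,\qquad m_{22}=4q_2=12 .
$$
Similarly $m_{21}=\br{2,9}=95$, $m_{11}=32$ and $m_{20}=3$, so that
relation~\eqref{eqn:r3} for $i=1$ reads $32\cdot 3=95+1$.

\end{document}
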